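\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Sym}{\operatorname{Sym}}

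\title{Gorenstein curves and the conjectures of Berger and Geller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a one-dimensional local domain, essentially of finite type over a field $k$ of characteristic $0$, with fraction field $F$. Berger conjectured that $A$ is regular if $\Omega_{A/k}$ is torsion-free, and Geller that $A$ is regular if $K_2(A)\to K_2(F)$ is injective. We prove Geller's conjecture for all integral Gorenstein curves over an algebraically closed field. We also show that it is false in general. Over every $k$ we construct a singular, analytically irreducible Gorenstein domain, with residue field transcendental over $k$, which is a counterexample to both conjectures. Both results come from comparing the absolute differentials of $A$ with those of its normalization.
\end{abstract}

\maketitle

\section{Introduction}

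This paper concerns two conjectures which predict that a singular one-dimensional ring loses information on passing to its field of fractions. Let $k$ be a field of characteristic $0$, let $(A,\m)$ be a one-dimensional local domain essentially of finite type over $k$, and let $F$ be its fraction field. Berger's conjecture \cite{Berger63}, from 1963, says that $A$ is regular exactly when $\Omega_{A/k}\to\Omega_{F/k}$ is injective. Geller's conjecture \cite{Geller}, from 1986, says the same of $K_2(A)\to K_2(F)$. Both maps are injective when $A$ is regular.

For closed points of curves, Berger's conjecture has been verified in many cases, which are surveyed in \cite{Report}. Corti\~nas, Geller and Weibel \cite{CGW} proved it when the conductor contains $\m^3$. Huneke, Maitra and Mukundan \cite{HMM}, extending G\"uttes \cite{Guttes}, proved it for Gorenstein branches of embedding dimension at least $6$ in which a minimal reduction of $\m$ contains $\m^6$. Recently Gao \cite{Gao} disproved it. His examples have very large Cohen--Macaulay type and leave the Gorenstein case untouched.

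Less is known about Geller's conjecture. Seminormal rings are studied in \cite{Geller} and in its appendix by Dennis and Sherman. Krishna \cite{Krishna} related the conjecture to Berger's and to an Artinian analogue, and Morrow \cite{Morrow14} approached it through pro-excision. The Artinian analogue was recently disproved in \cite{AGC}.

We settle Geller's conjecture for Gorenstein curves over algebraically closed fields, and we show that it fails as a statement about local domains (Theorems~\ref{positive} and~\ref{negative}).

\begin{theoremx}\label{A}
Let $k$ be algebraically closed of characteristic $0$, and let $A$ be the local ring of a singular closed point of an integral curve over $k$. Then $K_2(A)\to K_2(F)$ is not injective in each of the following cases:
\begin{enumerate}
\item $A$ is Gorenstein,
\item $A$ has more than one branch,
\item $k=\Qbar$.
\end{enumerate}
\end{theoremx}

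\begin{theoremx}\label{B}
Over every field $k$ of characteristic $0$ there is a one-dimensional, analytically irreducible, Gorenstein local domain $A$, essentially of finite type over $k$ and of embedding dimension $8$, such that
\begin{enumerate}
\item $\Omega_{A/k}$ is torsion-free,
\item $K_2(A)\to K_2(F)$ is injective.
\end{enumerate}
Statement (2) also holds for the local ring at the origin of a Gorenstein union of $16$ lines in $\C^8$, with $F$ its total ring of fractions.
\end{theoremx}

The main case of Theorem~\ref{A} is (1). It has no restriction on the embedding dimension, the multiplicity or the conductor. Theorem~\ref{B} shows that it needs both the algebraically closed field and the irreducibility of the curve. Theorem~\ref{B} also disproves Berger's conjecture, as stated above, for Gorenstein rings.

To prove Theorem~\ref{A}(1) we look for a differential over $\Q$ which is not exact on $A$ but becomes exact on the normalization. If a Gorenstein branch is not monomial, we show that $d(t^f)$ is the image of such a differential, where $f$ is the Frobenius number and $t$ is a suitably normalized parameter. The normalization uses a version of Zariski's invariant \cite{Zariski}. The argument is in the spirit of the characterization of quasi-homogeneous Gorenstein curves in \cite{GMP}. The new point is to control the derivations that move the ground field.

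The ring in Theorem~\ref{B} is a twisted form of the cone over $16$ self-associated points. The idea of giving such points algebraically independent moduli, so that absolute differentials see the torsion, is taken from \cite{AGC}. The cubic criterion we use is Gao's \cite{Gao}, and we verify it on the lattice of subspaces considered by Lopatkin \cite{Lopatkin}. What we add is the passage from Artinian rings to curves, and a descent to a domain which creates no kernel on the residue field.

Two questions are not settled here. The first is Berger's conjecture for \emph{closed} points of Gorenstein curves. The residue field in Theorem~\ref{B} is transcendental over $k$, and our proof depends on this (Remark~\ref{relative}). The second is Geller's conjecture for non-Gorenstein branches over an algebraically closed field other than $\Qbar$.

The paper is organized as follows. Section~\ref{prelims} reduces the study of $K_2$ to differentials of Artinian quotients (Proposition~\ref{criterion}). Section~\ref{branches} disposes of curves with several branches. Section~\ref{frobenius} constructs the differential needed for Gorenstein branches (Proposition~\ref{lift}). Section~\ref{ring} constructs the counterexamples and computes their differentials (Proposition~\ref{exact}). The main results are assembled in Section~\ref{main}.

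\section{Setting and Preliminaries}\label{prelims}

All rings are commutative $\Q$-algebras. Throughout, $(A,\m)$ is a singular one-dimensional reduced local ring, essentially of finite type over a field. We write $\Ab$ for its normalization and $F$ for its total ring of fractions.

\subsection{Absolute Differentials}
For a ring $S$ we put $\Omega_S=\Omega_{S/\Q}$ and $H(S)=\Omega_S/dS$. Differentials over any other base carry both subscripts. If $S$ is Artinian local with residue field $E$, we put
\[
\tH(S)=\ker\big(H(S)\to H(E)\big).
\]

\begin{theorem}[Bloch \cite{Bloch}]\label{bloch}
Let $S$ be an Artinian local $\Q$-algebra with coefficient field $E$. Then $K_2(S)\cong K_2(E)\oplus\tH(S)$, naturally for homomorphisms that respect the coefficient fields.
\end{theorem}

\begin{remark}\label{wedge}
Let $(S,\mathfrak n)$ be a local $k$-algebra with residue field $k$. Exterior differentiation over $k$, followed by reduction modulo $\mathfrak n$, gives a map $H(S)\to\bigwedge^2_k(\mathfrak n/\mathfrak n^2)$. For $x,y\in\mathfrak n$ it sends $x\,dy$ to $x\wedge y$.
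\end{remark}

\subsection{The Conductor and Pro-excision}
Let $J$ be the Jacobson radical of $\Ab$. For large $N$ the ideal $J^N$ lies in the conductor, and we put
\[
A_N=A/J^N,\qquad \Ab_N=\Ab/J^N .
\]
Morrow's pro-excision theorem \cite{Morrow18} states the following. If a homomorphism $S\to S'$ of Noetherian rings maps an ideal $I$ isomorphically onto an ideal of $S'$, then $\{K_n(S,I^r)\}_r\to\{K_n(S',I^r)\}_r$ is an isomorphism of pro-abelian groups for every $n$. It yields an exact sequence of pro-abelian groups
\begin{multline}\label{MV}
\{K_3(\Ab)\oplus K_3(A_N)\}\longrightarrow\{K_3(\Ab_N)\}\longrightarrow K_2(A)\\
\longrightarrow\{K_2(\Ab)\oplus K_2(A_N)\}\longrightarrow\{K_2(\Ab_N)\}.
\end{multline}
Recall that a complex $\{X_N\}\to\{Y_N\}\to\{Z_N\}$ of inverse systems is exact when, for every $N$, there is $M\geq N$ such that $\ker(Y_M\to Z_M)$ maps into the image of $X_N\to Y_N$.

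\subsection{Computing the Kernel}
The two statements below are of a kind familiar from \cite{Krishna,Morrow14}. We prove them in the form we need.

\begin{lemma}\label{K3}
Let $L$ be a field of characteristic $0$, and put $B=L[t]_{(t)}$ and $B_N=L[t]/(t^N)$. The image of $K_3(B_{2N})\to K_3(B_N)$ is contained in the image of $K_3(B)\to K_3(B_N)$.
\end{lemma}

\begin{proof}
The summand $K_3(L)$ lifts to $B$, so we consider the relative groups $K_3(B_N,(t))$. All Hochschild and cyclic homology is taken over $\Q$ and graded by the weight in $t$.

By Goodwillie's theorem \cite{Goodwillie,CW}, the Chern character is an isomorphism $K_3(B_N,(t))\cong HC^-_3(B_N,(t))$. In positive weights the periodicity operator vanishes, so this group embeds in $HH_3(B_N)$, inside the kernel of Connes' operator. The composite is the Dennis trace. It is multiplicative, and so sends a symbol $\{a,b,c\}$ to $\pm\dlog a\wedge\dlog b\wedge\dlog c$. See \cite{Loday} for these facts.

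The K\"unneth formula gives
\[
HH_3(B_N)=\bigoplus_{i=0}^3\Omega_L^{3-i}\otimes_\Q HH_i\big(\Q[t]/(t^N)\big).
\]
The terms with $i=0,1$ make up $\Omega^3_{B_N}$. For $i=2,3$, the periodic resolution of $\Q[t]/(t^N)$ shows that $HH_i$ lives in weights strictly between $N$ and $2N$. These two terms for $B_{2N}$ therefore map to zero in $HH_3(B_N)$.

Hence an element $\xi\in K_3(B_N,(t))$ which comes from $B_{2N}$ has as its trace a closed $3$-form with components in positive weights. A closed form of weight $i>0$ is the differential of $1/i$ times its contraction with $t\,\partial/\partial t$. So it is a sum of forms
\[
d(at^i)\wedge\dlog b\wedge\dlog c,\qquad a\in L,\quad b,c\in L^\times .
\]
Up to sign, such a form is the trace of $\{\exp(at^i),b,c\}$. As the trace is injective, $\xi$ is a sum of symbols. Symbols lift to $K_3(B)$ because units lift.
\end{proof}

\begin{proposition}\label{criterion}
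\leavevmode
\begin{enumerate}
\item Suppose there is $N$ such that, for every $M\geq N$, the kernel of $K_2(A_M)\to K_2(\Ab_M)$ has nonzero image in $K_2(A_N)$. Then $K_2(A)\to K_2(F)$ is not injective.
\item Suppose that $\Ab$ is a finite product of rings $L_i[t]_{(t)}$, with the $L_i$ fields, and that $K_2(A_N)\to K_2(\Ab_N)$ is injective for all large $N$. Then $K_2(A)\to K_2(F)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose $M\geq N$ as in the exactness of \eqref{MV} at its fourth term. Take $\kappa$ in the kernel at level $M$ with nonzero image $\kappa_N\in K_2(A_N)$. Then $(0,\kappa_N)$ is the image of some $\xi\in K_2(A)$. This $\xi$ is nonzero and dies in $K_2(\Ab)$.

For (2), the first map of \eqref{MV} is an epimorphism by Lemma~\ref{K3}. So $K_2(A)\to K_2(\Ab)\oplus K_2(A_N)$ is injective for large $N$. Let $\xi\in K_2(A)$ die in $K_2(F)$. The group $K_2$ of a discrete valuation ring injects into that of its fraction field \cite{DS}, so $\xi$ dies in $K_2(\Ab)$. It then dies in $K_2(\Ab_N)$, and hence in $K_2(A_N)$. Thus $\xi=0$.
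\end{proof}

\section{Nonzero kernel when $\Ab$ is not local}\label{branches}

In this section and the next, $k$ is algebraically closed and $A$ is the local ring of a singular closed point of an integral curve over $k$. We first remove the case of several branches, by a standard use of the rigidity of the regulator.

\begin{proposition}\label{several}
If $\Ab$ is not local, then $K_2(A)\to K_2(\Ab)$ is not injective.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_r$ be the closed points of $\operatorname{Spec}\Ab$, where $r\geq2$, and suppose that the map is injective. Then the first map of \eqref{MV} is an epimorphism. Each $K_3(\Ab_M)$ maps onto $K_3(k)^r$, so the map
\[
K_3(\Ab)\oplus K_3(k)\longrightarrow K_3(k)^r,\qquad (\beta,a)\longmapsto\big(\beta(p_i)-a\big)_i
\]
is onto. In particular every element of $K_3(k)$ has the form $\beta(p_1)-\beta(p_2)$.

Apply this to an element $\kappa\in K_3(\Q(\sqrt{-1}))$ with nonzero regulator, which exists by Borel's theorem \cite{Borel}. The class $\beta$ comes from a smooth, geometrically connected affine curve $U$ containing $p_1$ and $p_2$. Since $K$-theory commutes with filtered colimits, these data and the equation $\kappa=\beta(p_1)-\beta(p_2)$ descend to a finitely generated field. Embed that field in $\C$.

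Beilinson's regulator \cite{Beilinson}, which agrees with Borel's up to a nonzero factor \cite{Burgos}, is a natural map
\[
K_3(U_\C)\longrightarrow H^1_{\mathcal D}(U_\C,\R(2))=H^0\big(U(\C),\C/\R(2)\big).
\]
As $U(\C)$ is connected, $\beta(p_1)$ and $\beta(p_2)$ have the same regulator. This contradicts the choice of $\kappa$.
\end{proof}

\section{The differential $d(t^f)$}\label{frobenius}

We now assume that $\Ab$ is local. Then $R=\widehat A$ is a subring of $k[[t]]$, and
\[
A_N=R/t^Nk[[t]],\qquad \Ab_N=k[t]/(t^N).
\]
Let $v$ be the valuation, $\Gamma=v(R\setminus\{0\})$ the value semigroup, and $t^ck[[t]]$ the conductor. The Frobenius number $f=c-1$ is the largest integer outside $\Gamma$. By Kunz's theorem \cite{Kunz}, $A$ is Gorenstein if and only if $\Gamma$ is symmetric.

Our aim is to establish the following property.
\begin{quote}
$(*)$\quad For all large $N$ there are nonzero classes $\alpha_N\in H(A_N)$, compatible as $N$ varies, which vanish in $H(\Ab_N)$.
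\end{quote}

\subsection{Branches with algebraic coefficients}

\begin{lemma}\label{algebraic}
Suppose that, for some uniformizer $t$, the ring $R$ is spanned modulo $t^c$ by polynomials in $\Qbar[t]$. Then $(*)$ holds.
\end{lemma}

\begin{proof}
Since $R$ is singular, there are $x,y\in R\cap t\Qbar[t]$ whose classes in $\m/\m^2$ are independent. Let $\alpha_N$ be the class of $x\,dy$. By Remark~\ref{wedge}, it is nonzero once $J^N\subseteq\m^2$. Algebraic numbers have zero differential, so the image of $x\,dy$ in $\Omega_{\Ab_N}$ is $xy'\,dt$. This equals $dg$ for an antiderivative $g\in\Qbar[t]$ of $xy'$.
\end{proof}

For transcendental coefficients the image of $x\,dy$ acquires terms from $\Omega_k$, and it need not be exact. The rest of the section finds a substitute.

\subsection{Normalizing the parameter}

\begin{definition}
Let $j\geq1$. A uniformizer $t$ is \emph{$j$-adapted} if for every $\gamma\in\Gamma$ there is an element
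\[
x_\gamma=t^\gamma+c_\gamma t^{\gamma+j}+(\text{higher terms})\in R .
\]
We put $G_j=\{\gamma\in\Gamma : \gamma>0,\ \gamma+j\notin\Gamma\}$.
\end{definition}

Every uniformizer is $1$-adapted. We call $R$ \emph{monomial} if, for some uniformizer $t$, it contains $t^\gamma$ for all $\gamma\in\Gamma$.

\begin{lemma}\label{normalize}
If $R$ is not monomial, then there are $j\geq 1$, a $j$-adapted uniformizer, and $\gamma,\delta\in G_j$ such that
\begin{equation}\label{Delta}
\delta c_\gamma-\gamma c_\delta=1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $t$ is $j$-adapted and that $\delta c_\gamma=\gamma c_\delta$ for all $\gamma,\delta\in G_j$. Then there is $a\in k$ with $c_\gamma=\gamma a$ for all $\gamma\in G_j$. Put $t_1=t+at^{j+1}$. For $\gamma\in G_j$ we have $x_\gamma\equiv t_1^\gamma$ modulo $t^{\gamma+j+1}$. For the other positive $\gamma\in\Gamma$, the same congruence holds after subtracting a multiple of $x_{\gamma+j}$ from $x_\gamma$. So $t_1$ is $(j+1)$-adapted.

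A $c$-adapted uniformizer would make $R$ monomial. The process therefore stops, at a stage where some $\Delta=\delta c_\gamma-\gamma c_\delta$ is nonzero. Replacing $t$ by $\rho t$ divides $\Delta$ by $\rho^j$. Since $k$ is algebraically closed, we can make $\Delta=1$.
\end{proof}

\begin{notation}\label{model}
Assume that $R$ is not monomial, and fix $j$ and $t$ as in Lemma~\ref{normalize}. By discarding terms of high order we may take every $x_\gamma$ to be a polynomial, with $x_\gamma=t^\gamma$ for $\gamma\geq c$. Let $k_1$ be the field generated over $\Q$ by their coefficients; it is finitely generated. Let $R_1$ be the localization of $R\cap k_1[t]$ at the origin, and put $B_1=k_1[t]_{(t)}$.

Then $R_1\subseteq R$ is a local domain, essentially of finite type over $\Q$. It has normalization $B_1$, residue field $k_1$ and value semigroup $\Gamma$. It contains $t^cB_1$ and all the $x_\gamma$.
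\end{notation}

The next lemma is the key step. The derivations in it are not assumed to be $k_1$-linear.

\begin{lemma}\label{derivation}
Let $D\colon R_1\to R_1$ be a derivation, extended to the fraction field $k_1(t)$. Then $D(t)\in t^2B_1$. Consequently $D(t^f)\in R_1$.
\end{lemma}

\begin{proof}
Put $h=D(t)$. If $v(h)\leq0$, then $n=c-v(h)$ is at least $c$, so $t^n\in R_1$. But $D(t^n)=nt^{n-1}h$ has value $f\notin\Gamma$, which is impossible. Hence we can expand
\[
h=t(h_0+h_1t+h_2t^2+\cdots),\qquad h_i\in k_1 .
\]
We have $D(k_1)\subseteq R_1$. Let $\partial\colon k_1\to k_1$ be the derivation obtained by applying $D$ and then setting $t=0$.

Let $\gamma\in G_j$. Modulo $t^{\gamma+j+1}$,
\[
D(x_\gamma)\equiv\gamma t^\gamma(h_0+h_1t+\dots+h_jt^j)+\big(\partial c_\gamma+(\gamma+j)h_0c_\gamma\big)t^{\gamma+j}.
\]
So the element $D(x_\gamma)-\gamma h_0x_\gamma$ of $R$ has value greater than $\gamma$, and its coefficient of $t^{\gamma+j}$ is $\partial c_\gamma+jh_0c_\gamma+\gamma h_j$.

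Modulo $t^{\gamma+j+1}$, an element of $R$ of value greater than $\gamma$ is a linear combination of the $x_\varepsilon$ with $\varepsilon\in\Gamma$ and $\varepsilon>\gamma$. Each of these is congruent to $t^\varepsilon$. Since $\gamma+j\notin\Gamma$, the coefficient of $t^{\gamma+j}$ must vanish:
\[
\partial c_\gamma+jh_0c_\gamma+\gamma h_j=0\qquad(\gamma\in G_j).
\]
Eliminating $h_j$ between the equations for the two indices in \eqref{Delta} gives
\[
\partial(\delta c_\gamma-\gamma c_\delta)+jh_0(\delta c_\gamma-\gamma c_\delta)=0 .
\]
By \eqref{Delta} this says that $h_0=0$. Finally, $D(t^f)=ft^{f-1}h$ lies in $t^cB_1\subseteq R_1$.
\end{proof}

\subsection{Gorenstein branches}

\begin{proposition}\label{lift}
Suppose that $A$ is Gorenstein and $R$ is not monomial. Then $d(t^f)\in\Omega_{B_1}$ is the image of some $\alpha\in\Omega_{R_1}$, and $(*)$ holds.
\end{proposition}

\begin{proof}
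The ring $R_1$ is Gorenstein because $\Gamma$ is symmetric. The module $\Omega_{R_1}$ is finitely generated because $k_1$ is finitely generated over $\Q$. Let $M$ be its image in $\Omega_{k_1(t)}$. This is a finitely generated torsion-free module over a one-dimensional Gorenstein domain, so it is reflexive \cite[Theorem 3.3.10]{BH}. Its dual is the module of all derivations $R_1\to R_1$. Therefore
\[
M=\{\omega\in\Omega_{k_1(t)} : \langle D,\omega\rangle\in R_1\text{ for every derivation }D\colon R_1\to R_1\}.
\]
Lemma~\ref{derivation} now gives $d(t^f)\in M$. Since $\Omega_{B_1}$ is free, it embeds in $\Omega_{k_1(t)}$, and the first assertion follows.

For $N\geq c$ let $\alpha_N\in H(A_N)$ be the image of $\alpha$ under $R_1\to R\to A_N$. These classes are compatible and vanish in $H(\Ab_N)$. Suppose that the image of $\alpha$ in $\Omega_{A_N}$ were $da$ with $a\in A_N$. Then $d(t^f-a)=0$ in $\Omega_{\Ab_N/k}$, so $t^f-a$ would be a constant. This would give $t^f\in R$, contrary to $f\notin\Gamma$. Hence $\alpha_N\neq0$.
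\end{proof}

\begin{example}
Let $R=k[[x,y]]$ with $x=t^3$ and $y=t^7+t^8$. Here $f=11$, and the process in Lemma~\ref{normalize} stops at $j=1$. The form $3x\,dy-7y\,dx$ maps to $3t^{10}dt=\frac{3}{11}\,d(t^{11})$. Proposition~\ref{lift} provides such a form on every Gorenstein branch that is not monomial, however many transcendental moduli it has.
\end{example}

\section{The ring $K[Vt]$}\label{ring}

We turn to the counterexamples. Let $L$ be an \'etale algebra of dimension $16$ over a field $K$. Let $\lambda\colon L\to K$ be a linear form such that the bilinear form $\lambda(xy)$ is nondegenerate, and put $W=\ker\lambda$. A subspace $V\subseteq L$ is \emph{Lagrangian} if $V=V^\perp$. In that case $\dim V=8$ and $V^2\subseteq W$. Following Gao \cite{Gao}, we consider the map
\[
\nabla_V\colon\Sym^3V\longrightarrow W\otimes_KV,\qquad
xyz\longmapsto yz\otimes x+xz\otimes y+xy\otimes z .
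\]
Both sides have dimension $120$. We call $V$ \emph{good} if $\nabla_V$ is onto.

\subsection{Good Lagrangian subspaces}
Let $E=\mathbb F_2^3$. The following count is due to Gao \cite[Lemma 3.1]{Gao}; see also \cite[Lemma 4.5]{Lopatkin}.

\begin{lemma}\label{fano}
Let $\varphi$ be a $K$-valued function on the pairs $(v,\psi)\in E\times E^*$ with $\psi(v)=1$. Suppose that $\sum_{i=1}^3\varphi(u_i,u_i^*)=0$ for every basis $u_1,u_2,u_3$ of $E$, with dual basis $u_1^*,u_2^*,u_3^*$. Then $\varphi=0$.
\end{lemma}

\begin{proof}
Fix $P=(v,\psi)$. Call an unordered basis admissible if $\psi(\sum u_i)=1$ and $(\sum u_i^*)(v)=1$. We count the admissible bases in which a given pair $Q=(w,\chi)$ occurs.

The bases in which $Q$ occurs are $\{w,u,u'\}$, where $\{u,u'\}$ is a basis of $T=\ker\chi$. They are indexed by the nonzero vectors $z=u+u'$ of $T$. Let $\langle\ ,\ \rangle$ be the nondegenerate alternating form on $T$. Write
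\[
v=aw+v'\ \ (v'\in T),\qquad b=\psi(w),\qquad \psi|_T=\langle p,\cdot\rangle .
\]
Then $\langle p,v'\rangle=1+ab$. The basis indexed by $z$ is admissible exactly when $\langle p,z\rangle=1+b$ and $\langle v',z\rangle=1+a$.

If $ab=0$, then $p,v'$ is a basis of $T$. There is then exactly one solution $z$, and it is nonzero. If $a=b=1$, then $p$ and $v'$ span at most a line. There is then exactly one nonzero solution, unless $p=v'=0$; in that case $Q=P$ and there are three.

Adding the equations of the admissible bases gives $2\varphi(P)+\sum_Q\varphi(Q)=0$. So $\varphi$ is constant, and therefore zero.
\end{proof}

\begin{lemma}\label{good}
If $K$ is algebraically closed, the good subspaces form a dense open subset of each of the two families of Lagrangian subspaces of $L$.
\end{lemma}

\begin{proof}
The condition is open, so it suffices to find one good subspace in each family.

Identify $L$ with the algebra of functions on the $16$ subspaces of $E$. For a subspace $U$, let $b_U$ be the indicator function of the set of subspaces containing $U$. The $b_U$ form a basis, and $b_Ub_{U'}=b_{U+U'}$. Let $\lambda_0$ be the coefficient of $b_E$ in this basis. By M\"obius inversion, $\lambda_0(g)=\sum_U\mu(U,E)g(U)$, where the weights $\mu(U,E)$ are $1,-1,2,-8$. So the form $\lambda_0(xy)$ is nondegenerate. The span $V_0$ of the eight functions $b_{\langle v\rangle}$, for $v\in E$, is Lagrangian for this form.

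A functional that kills the image of $\nabla_{V_0}$ is a function $g(U,v)$, defined for $U\neq E$ and $v\in E$, such that
\[
g(\langle v_2,v_3\rangle,v_1)+g(\langle v_1,v_3\rangle,v_2)+g(\langle v_1,v_2\rangle,v_3)=0
\]
for all $v_1,v_2,v_3\in E$. For every linear map $X\colon E\to E$, Lemma~\ref{fano} applies to $\varphi(v,\psi)=g(X(\ker\psi),X(v))$. Every pair $(U,v)$ arises in this way, so $g=0$. Thus $V_0$ is good for $\lambda_0$.

The given form $\lambda$ is also a sum over the $16$ points with nonzero weights. So there is a unit $u\in L$ with $\lambda(u^2x)=\lambda_0(x)$ for all $x$. Then $uV_0$ is Lagrangian and good for $\lambda$. Changing the sign of one coordinate of $u$ applies a reflection to $uV_0$, and a reflection exchanges the two families.
\end{proof}

\subsection{Basics of $K[Vt]$}

\begin{notation}\label{data}
Let $K_0$ be a field, $L_0$ an \'etale $K_0$-algebra of dimension $16$, and $\lambda$ a linear form on $L_0$. Assume that $L_0$ has a basis $e_0,\dots,e_7,e'_0,\dots,e'_7$ with
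\[
\lambda(e_ae_b)=\lambda(e'_ae'_b)=0,\qquad\lambda(e_ae'_b)=\delta_{ab}.
\]
Let $K\supseteq K_0$ be a field containing elements $z_{ab}$, for $0\leq a<b\leq7$, which are algebraically independent over $K_0$. Put $z_{ba}=-z_{ab}$ and $z_{aa}=0$. In $L=L_0\otimes_{K_0}K$ define
\[
x_a=e_a+\sum_bz_{ab}e'_b,\qquad V=\sum_aKx_a .
\]
Finally, let $S=K[Vt]\subseteq L[t]$, and let $A$ be the localization of $S$ at its homogeneous maximal ideal $S_+$.
\end{notation}

The subspace $V$ is Lagrangian. As the $z_{ab}$ vary, such subspaces fill an open subset of one of the two families. By Lemma~\ref{good}, the determinant of $\nabla_V$ is a nonzero polynomial in the $z_{ab}$ with coefficients in $K_0$. Hence $V$ is good.

\begin{lemma}\label{basics}
We have
\[
S=K\oplus Vt\oplus Wt^2\oplus t^3L[t].
\]
The ring $A$ is Gorenstein of embedding dimension $8$. Its normalization is the product of the rings $L_i[t]_{(t)}$, where the fields $L_i$ are the factors of $L$.
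\end{lemma}

\begin{proof}
Since $V$ is good, $V^2=W$. We claim that
\begin{equation}\label{claim}
y\in L,\quad yV\subseteq K\quad\Longrightarrow\quad y=0 .
\end{equation}
If $yV\neq0$, then $y$ is a unit and $\dim V\leq1$, which is false. If $yV=0$, then $y\in V^\perp=V$, so $y^2=0$ and $y=0$.

As $W^\perp=K$, statement \eqref{claim} says that $(VW)^\perp=0$. Hence $VW=L$, which gives the description of $S$. It follows that $L[t]$ is the normalization of $S$, and that $tL[t]$ is the radical of $S_+L[t]$. This gives the normalization of $A$.

It remains to compute the graded module $(S:S_+)/S$. Let $yt^j\in S:S_+$ with $y\in L$.
\begin{itemize}
\item If $j<0$, then $y=0$ by \eqref{claim}.
\item If $j=0$, then $yV\subseteq V$. So $\lambda(yW)=\lambda(yV\cdot V)=0$, and $y\in K$.
\item If $j=1$, then $yV\subseteq W$, so $y\in V^\perp=V$.
\end{itemize}
Thus $(S:S_+)/S=(L/W)t^2$ has length one, and $A$ is Gorenstein.
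\end{proof}

\subsection{Differentials of $K[Vt]$}
Fix a subfield $k_0\subseteq K_0$. We grade differentials by giving $t$ and $dt$ degree one. Put
\[
X_a=x_at,\qquad\alpha_{ab}=X_a\,dX_b-X_b\,dX_a\quad(a<b).
\]

\begin{lemma}\label{span}
For $j\geq1$ and $j\neq2$, the part of $\Omega_{S/k_0}$ of degree $j$ is $dS_j+S_j\Omega_{K/k_0}$. In degree $2$ it is $dS_2+S_2\Omega_{K/k_0}+\sum_{a<b}K\alpha_{ab}$.
\end{lemma}

\begin{proof}
The kernel of $\Omega_{S/k_0}\to\Omega_{S/K}$ is $S\Omega_{K/k_0}$, so we may work in $\Omega_{S/K}$. Degree $1$ is clear. In degree $2$ we use $2X_a\,dX_b=d(X_aX_b)+\alpha_{ab}$.

For the higher degrees we follow \cite[Lemma 2.2]{Gao}. The part of degree $3$ is a quotient of $W\otimes V$, and the composite of the quotient map with $\nabla_V$ sends a cubic to its differential. Since $V$ is good, every form of degree $3$ is exact. Contraction with the Euler derivation sends $dg$ to $3g$, so it is injective in this degree. Hence
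\[
X_aX_b\,dX_c=X_aX_c\,dX_b\qquad\text{for all }a,b,c.
\]
For $j\geq3$ it follows that the $j$ terms in the differential of a monomial of degree $j$ are all equal. So each of them is exact.
\end{proof}

\begin{proposition}\label{exact}
Let $\omega\in\Omega_{S/k_0}$ be homogeneous of degree $j\geq1$. Suppose that its image in $\Omega_{L[t]/k_0}$ is $dg$ for some $g\in Lt^j$. Then $g\in S$ and $\omega=dg$. In particular, $\Omega_{S/k_0}\to\Omega_{L[t]/k_0}$ is injective.
\end{proposition}

\begin{proof}
By Lemma~\ref{span} we can write
\[
\omega=dg_1+\xi+\sum_{a<b}c_{ab}\alpha_{ab},\qquad g_1\in S_j,\quad\xi\in\Omega_{K/k_0}\otimes_KS_j,\quad c_{ab}\in K,
\]
where the last sum is present only for $j=2$. Since $L$ is \'etale over $K$, the part of $\Omega_{L[t]/k_0}$ of degree $j$ is
\[
(\Omega_{K/k_0}\otimes_KL)\,t^j\ \oplus\ Lt^{j-1}dt .
\]
The image of $\alpha_{ab}$ is $t^2(x_a\,dx_b-x_b\,dx_a)$. It lies in the first summand, as does the image of $\xi$. Comparing the components in the second summand gives $g=g_1$. What remains is the equation
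\begin{equation}\label{remaining}
\xi+\sum_{a<b}c_{ab}\,t^2(x_a\,dx_b-x_b\,dx_a)=0\qquad\text{in }(\Omega_{K/k_0}\otimes_KL)\,t^j .
\end{equation}

Suppose that $j=2$. For $p<q$, choose a $K_0$-derivation $\partial$ of $K$ which extends $\partial/\partial z_{pq}$, and let it act on $L$ by killing $L_0$. Then $\partial x_p=e'_q$ and $\partial x_q=-e'_p$, while $\partial x_a=0$ for the other indices. Since $\lambda(x_ae'_b)=\delta_{ab}$, we get
\[
\lambda(x_a\,\partial x_b-x_b\,\partial x_a)=-2\,\delta_{ap}\delta_{bq}\qquad(a<b).
\]
Contract \eqref{remaining} with $\partial$, divide by $t^2$, and apply $\lambda$. The term $\xi$ contributes nothing, because $S_2=Wt^2$. Hence $c_{pq}=0$.

In every degree, \eqref{remaining} now reduces to the vanishing of $\xi$ in $\Omega_{K/k_0}\otimes_KLt^j$. This space contains $\Omega_{K/k_0}\otimes_KS_j$, so $\xi=0$ and $\omega=dg$.

Taking $g=0$ gives the injectivity in positive degrees. In degree $0$ the map is the inclusion $\Omega_{K/k_0}\subseteq\Omega_{K/k_0}\otimes_KL$.
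\end{proof}

\begin{corollary}\label{conditional}
If $K_2(K)\to K_2(L)$ is injective, then so is $K_2(A)\to K_2(F)$.
\end{corollary}

\begin{proof}
Let $N\geq3$, so that $A_N=S/S_{\geq N}$ and $\Ab_N=L[t]/(t^N)$. By Proposition~\ref{criterion}(2) and Theorem~\ref{bloch}, it suffices to show that $H(A_N)\to H(\Ab_N)$ is injective in positive degrees. We take $k_0=\Q$.

In degrees $j\geq N$ the module $\Omega_{A_N}$ vanishes, by Lemma~\ref{span}. In degrees $0<j<N$, truncation changes neither the two rings nor their differentials, and the injectivity is Proposition~\ref{exact}.
\end{proof}

\subsection{The residue field}
To obtain a domain we need $L$ to be a field. The hypothesis of Corollary~\ref{conditional} is then a real restriction: for the extension $s=\theta^{16}$ of rational function fields, the nonzero symbol $\{-1,s\}$ dies. A different polynomial avoids this.

\begin{lemma}\label{residue}
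Let $k'$ be a field of characteristic $0$, let $\theta$ be an indeterminate, and put $s=\theta^{16}-\theta$. Then $K_2(k'(s))\to K_2(k'(\theta))$ is injective.
\end{lemma}

\begin{proof}
Let $s_0$ be algebraic over $k'$. A multiple root $\theta_0$ of $\theta^{16}-\theta-s_0$ satisfies $16\theta_0^{15}=1$, and hence $s_0=-15\theta_0/16$. So there is at most one multiple root, and its multiplicity is two. Therefore every maximal ideal $\mathfrak p$ of $k'[s]$ has an unramified prime $\mathfrak q$ of $k'[\theta]$ above it.

Milnor's theorem \cite[Theorem 2.3]{Milnor} gives an exact sequence
\[
0\longrightarrow K_2(k')\longrightarrow K_2(k'(s))\longrightarrow\bigoplus_{\mathfrak p}(k'[s]/\mathfrak p)^\times\longrightarrow0,
\]
in which the last map consists of the tame symbols. Let $\xi\in K_2(k'(s))$ die in $K_2(k'(\theta))$. Its tame symbol at $\mathfrak p$ equals that of its image at $\mathfrak q$, so it is trivial. Hence $\xi\in K_2(k')$. By the same sequence for $k'(\theta)$, we get $\xi=0$.
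\end{proof}

\section{Main Results}\label{main}

\begin{theorem}\label{positive}
Let $A$ be the local ring of a singular closed point of an integral curve over an algebraically closed field $k$ of characteristic $0$. If $A$ is Gorenstein, or $\Ab$ is not local, or $k=\Qbar$, then $K_2(A)\to K_2(F)$ is not injective.
\end{theorem}

\begin{proof}
By Proposition~\ref{several} we may assume that $\Ab$ is local. If $k=\Qbar$, or if $\widehat A$ is monomial, then $(*)$ holds by Lemma~\ref{algebraic}. In the remaining case $A$ is Gorenstein and $\widehat A$ is not monomial, and $(*)$ holds by Proposition~\ref{lift}.

The classes $\alpha_N$ vanish in $H(\Ab_N)$, hence in $H(k)$, so they lie in $\tH(A_N)$. By Theorem~\ref{bloch} they give compatible nonzero elements in the kernels of $K_2(A_N)\to K_2(\Ab_N)$. Proposition~\ref{criterion}(1) completes the proof.
\end{proof}

\begin{theorem}\label{negative}
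Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item There is a one-dimensional, analytically irreducible, Gorenstein local domain $A$, essentially of finite type over $k$ and of embedding dimension $8$, such that $\Omega_{A/k}$ is torsion-free and $K_2(A)\to K_2(F)$ is injective.
\item There is a Gorenstein union of $16$ lines through the origin of $\C^8$ such that $K_2(A)\to K_2(F)$ is injective, where $A$ is its local ring at the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $L_0=k(\theta)$ and $K_0=k(s)$ with $s=\theta^{16}-\theta$. Let $\lambda$ be the coefficient of $\theta^{15}$ in the basis $1,\theta,\dots,\theta^{15}$. The value $\lambda(\theta^{a+b})$ is $0$ for $a+b<15$ and $1$ for $a+b=15$. So the form is nondegenerate, and the elements $e_a=\theta^a$, for $0\leq a\leq7$, span a Lagrangian subspace. They therefore extend to a basis as in Notation~\ref{data}.

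Let the $z_{ab}$ be indeterminates and put $k'=k(z_{ab})$. With $K=k'(s)$, the algebra $L=k'(\theta)$ is a field. The ring $A$ of Notation~\ref{data} is then a domain, essentially of finite type over $k$. By Lemma~\ref{basics} it is Gorenstein of embedding dimension $8$. Its normalization $L[t]_{(t)}$ is local, so $A$ is analytically irreducible.

By Proposition~\ref{exact} with $k_0=k$, the module $\Omega_{A/k}$ embeds in the free $\Ab$-module $\Omega_{\Ab/k}$, so it is torsion-free. The map on $K_2$ is injective by Corollary~\ref{conditional} and Lemma~\ref{residue}.

For (2), take $K_0=\Q$ and $L_0=\Q^{16}$. Let $\lambda$ be the sum of the first eight coordinates minus the sum of the last eight. Take $K=\C$, with algebraically independent complex numbers $z_{ab}$. By Lemma~\ref{basics}, $S$ is the coordinate ring of a Gorenstein union of $16$ lines in $\C^8$. The diagonal map $K_2(\C)\to K_2(\C)^{16}$ is injective, so Corollary~\ref{conditional} applies.
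\end{proof}

\begin{corollary}
Over every field $k$ of characteristic $0$ there is an integral Gorenstein variety $X$, singular in codimension one, such that $\Omega_{X/k}$ is a maximal Cohen--Macaulay sheaf. In particular $\Omega_{X/k}$ is reflexive, although $X$ is not normal.
\end{corollary}

\begin{proof}
Write the ring of Theorem~\ref{negative}(1) as the local ring of a point of codimension one on an integral $k$-variety. At this point the variety is Gorenstein and its module of differentials is maximal Cohen--Macaulay. Both conditions are open, so they hold on a neighborhood $X$ of the point.
\end{proof}

\begin{remark}\label{relative}
The ring of Theorem~\ref{negative}(1) has conductor $\m^3$, and $\m^4\subseteq X_0A$. It satisfies the numerical hypotheses of the theorems of \cite{CGW} and \cite{HMM} recalled in the introduction. There is no conflict, because those theorems concern differentials over a coefficient field. The $28$ forms $\alpha_{ab}$ are torsion in $\Omega_{A/K}$, and they are independent by Remark~\ref{wedge}. They cease to be torsion in $\Omega_{A/k}$ and in $\Omega_A$, where the moduli $z_{ab}$ have nonzero differentials. So torsion over a coefficient field does not by itself force a kernel on $K_2$. For the same reason, the construction gives no information on Berger's conjecture at closed points of Gorenstein curves.
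\end{remark}

\end{document}
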